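\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Rigidity of Dynamics on Discrete Space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical equation on a discrete space-time is the degree-one case of a cohomological equation. We solve this equation in every degree inside the algebra of local observables: the bounded Hochschild cohomology of the uniform Roe algebra of any countable metric space vanishes in all positive degrees. This answers a question of Lorentz and Willett and rules out small deformations of the algebra. We also determine the generators, bounded or not, of all flows on any $C^*$-algebra containing the diagonal and the compact operators.
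\end{abstract}

\section{Introduction}

Gravity and quantum mechanics together limit the resolution of length and time measurements~\cite{mead}, and this has long been taken as a reason to replace the continuum by a discrete set of events. Early models are due to Snyder~\cite{snyder}, Yang~\cite{yang} and Schild~\cite{schild}. Zhang~\cite{zhang} proposed to obtain the dynamics of such a space-time from its $C^*$-algebra of observables $\cA$ alone. The main result of that letter is the equation
\begin{equation}\label{dyn}
\delta a=\frac{1}{i\hbar}[a,T],\qquad a\in\cA,
\end{equation}
for a derivation $\delta$ of $\cA$. It rests on the theorem of Kadison and Sakai~\cite{kadison,sakai}, which supplies a conserved quantity $T$ in the weak closure of $\cA$ with $\|T\|\leq\hbar\|\delta\|$. Three matters are left open. The weak closure of an irreducible algebra contains every bounded operator, so $T$ is not shown to be an observable. Unbounded generators are not covered. Finally, nothing is said on whether the product of $\cA$ can be deformed into a different mechanics.

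The best results on these matters come from coarse geometry, where the algebra of local observables on a discrete space $X$ is known as the uniform Roe algebra $C_u^*(X)$~\cite{roe}. They concern spaces of bounded geometry, in which balls of each given radius have uniformly bounded size. Lorentz and Willett~\cite{lw} proved that $T\in C_u^*(X)$, that is, the first bounded Hochschild cohomology group vanishes. They asked whether all the higher groups vanish, a question they left open even for nuclear $C_u^*(X)$. Lorentz~\cite{lorentz} obtained vanishing under the hypothesis that every class has a weakly continuous representative. Unbounded generators were studied by Braga, Buss and Exel~\cite{bbe}. Assuming also Yu's property A, they showed that the unitary group of a flow lies in $C_u^*(X)$. Under the same assumption they showed that a flow for which all partial translations are differentiable is a cocycle perturbation of a diagonal flow.

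The corresponding vanishing problem for von Neumann algebras is the Kadison--Ringrose conjecture, for which a proof was recently announced~\cite{openai}. That result does not apply here. The local algebras of an unbounded space are not weakly closed, and the difficulty is to keep the solution inside them.

In this paper we answer the question of Lorentz and Willett affirmatively in every degree (Theorem~\ref{coh}). We need neither nuclearity nor bounded geometry, the quasi-local algebra is covered too, and the bounds are independent of $X$. We then find the explicit form of $T$ for every flow (Theorem~\ref{flow}). This removes both property A and the differentiability hypothesis from the results of~\cite{bbe} just quoted, and it requires no metric at all. We put $\hbar=1$ from now on.

\section{Algebra of observables}

Let $X$ be a nonempty countable set. We think of the basis $|x\rangle$ of $\ell^2(X)$ as the joint eigenkets of the coordinates and of any internal labels. Write $\cB$, $\cK$ and $\cD=\ell^\infty(X)$ for the bounded, compact and bounded diagonal operators. Let $\chi_S$ be the projection onto $\ell^2(S)$, let $e_x=|x\rangle\langle x|$ and $a_{xy}=\langle x|a|y\rangle$, and let $E(a)\in\cD$ be the diagonal part of $a$. The word ``weak'' refers to the weak operator topology.

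The coordinates are usually unbounded, so it is their bounded functions that belong to a $C^*$-algebra. By an \emph{algebra of observables} we therefore mean any $C^*$-algebra $\cA$ with
\[
\cD+\cK\subseteq\cA\subseteq\cB .
\]
Given $\cD\subseteq\cA$, the inclusion of $\cK$ says only that $\cA$ is irreducible.

To speak of locality, take any pseudometric $\rho:X\times X\to[0,\infty)$. Balls may be infinite, and distinct points may be at distance zero, which allows for internal degrees of freedom. An operator has \emph{range at most $r$} if $a_{xy}=0$ whenever $\rho(x,y)>r$. Define the seminorms
\begin{eqnarray*}
p_r(a)&=&\inf\{\|a-b\| : b\in\cB \mbox{ has range at most } r\},\\
q_r(a)&=&\sup\{\|\chi_Sa\chi_{S'}\| : \rho(x,y)>r \mbox{ for all } x\in S,\ y\in S'\}.
\end{eqnarray*}
The uniform Roe algebra $C_u^*(X)$ and the quasi-local algebra $C_{ql}^*(X)$ are
\begin{equation}\label{local}
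\cA=\{a\in\cB:\ \nu_r(a)\to0 \mbox{ as } r\to\infty\}
\end{equation}
with $\nu_r=p_r$ and $\nu_r=q_r$ respectively. Both are algebras of observables, and they can be different~\cite{ozawa}. In both cases $\nu_r\leq\|\cdot\|$ and the sets $\{a:\nu_r(a)\leq\epsilon\}$ are weakly closed. For $q_r$ this is clear. For $p_r$ the infimum is attained by weak compactness, so the set is the sum of a weakly closed subspace and a weakly compact ball.

For finite $\Lambda\subseteq X$ let $\Gamma_\Lambda=\{1-2\chi_S:S\subseteq\Lambda\}$ be the finite group of sign changes inside $\Lambda$, and put $\Gamma=\bigcup_\Lambda\Gamma_\Lambda$. Both of our theorems depend on the following fact.

\begin{lemma}\label{unif}
Let $Y$ be a Banach space and let $\nu_1,\nu_2,\ldots$ be seminorms on $Y$, all bounded by one multiple of the norm, with $\nu_r(y)\to0$ for each $y\in Y$. Then every bounded $k$-linear map $L:\cD^k\to Y$ satisfies
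\[
\lim_{r\to\infty}\ \sup_{u_1,\ldots,u_k\in\Gamma}\nu_r(L(u_1,\ldots,u_k))=0 .
\]
\end{lemma}

\pf We use Phillips' lemma~\cite{phillips,diestel}: if $m_j$ are bounded finitely additive complex measures on the subsets of $\mathbb{N}$ and $m_j(I)\to0$ for every $I\subseteq\mathbb{N}$, then $\sum_i|m_j(\{i\})|\to0$.

Let $k=1$. It suffices to show that $\nu_r(L\chi_S)\to0$ uniformly over finite sets $S$. Suppose instead that the supremum exceeds $2\epsilon>0$ for infinitely many $r$. We choose disjoint finite sets $S_j$ and integers $r_1<r_2<\cdots$ with $\nu_{r_j}(L\chi_{S_j})>\epsilon$, as follows. Let $\Lambda$ be the union of the sets already chosen. Take $r_j$ so large that $\nu_{r_j}(L\chi_{S'})<\epsilon$ for the finitely many $S'\subseteq\Lambda$, and such that $\nu_{r_j}(L\chi_S)>2\epsilon$ for some finite $S$. Put $S_j=S\setminus\Lambda$.

By the Hahn--Banach theorem there are linear functionals $\omega_j$ with $|\omega_j|\leq\nu_{r_j}$ and $\omega_j(L\chi_{S_j})>\epsilon$. Put $S(I)=\bigcup_{i\in I}S_i$ and $m_j(I)=\omega_j(L\chi_{S(I)})$. Then $|m_j(I)|\leq\nu_{r_j}(L\chi_{S(I)})\to0$ for each $I$, while $m_j(\{j\})>\epsilon$. This contradicts Phillips' lemma.

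For $k>1$, let $Y'$ be the Banach space of bounded $(k-1)$-linear maps $M:\cD^{k-1}\to Y$, with the seminorms $\nu_r'(M)=\sup_{u\in\Gamma^{k-1}}\nu_r(M(u))$. By induction $\nu'_r(M)\to0$ for each $M$. Apply the case $k=1$ to the map $f\mapsto L(f,\cdot,\ldots,\cdot)$ from $\cD$ to $Y'$.
\done

Earlier uniformity lemmas are due to Braga and Farah~\cite[Lemma 4.9]{bf} and, for multilinear maps, to Lorentz~\cite{lorentz}. They give uniformity on the whole unit ball of $\cD$, but only for maps defined by weakly convergent sums. For general bounded maps that conclusion is false: take $X=\mathbb{Z}$ and compose a Banach space quotient map $\ell^\infty\to\ell^2$ with $\xi\mapsto|\xi\rangle\langle0|$. Lemma~\ref{unif} applies to all bounded maps because it asks for uniformity only on $\Gamma$, and we shall see that $\Gamma$ is enough.

\section{Dynamical equation}

Let $C^n(\cA,\cB)$ be the Banach space of bounded $n$-linear maps $\cA^n\to\cB$, with $C^0(\cA,\cB)=\cB$, and let $C^n(\cA)$ be the subspace of maps with values in $\cA$. The Hochschild coboundary on $C^n(\cA,\cB)$ is $\partial=\sum_{k=0}^{n+1}(-1)^kd^k$, where
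\begin{eqnarray*}
d^0\phi(a_1,\ldots,a_{n+1})&=&a_1\phi(a_2,\ldots,a_{n+1}),\\
d^k\phi(a_1,\ldots,a_{n+1})&=&\phi(a_1,\ldots,a_ka_{k+1},\ldots,a_{n+1}),\quad 1\leq k\leq n,\\
d^{n+1}\phi(a_1,\ldots,a_{n+1})&=&\phi(a_1,\ldots,a_n)a_{n+1}.
\end{eqnarray*}
One has $\partial^2=0$, and the cohomology of the complex $C^n(\cA)$ is written $H^n(\cA,\cA)$. For $n=1$ the condition $\partial\delta=0$ is the Leibniz rule, and Eq.~(\ref{dyn}) reads $\delta=\partial(-iT)$. The groups $H^2$ and $H^3$ control deformations of the product.

\begin{theorem}\label{coh}
Let $(X,\rho)$ be any countable pseudometric space and let $\cA$ be $C_u^*(X)$ or $C_{ql}^*(X)$. For $n\geq1$ there are linear maps $G_n:C^n(\cA)\to C^{n-1}(\cA)$ such that
\begin{equation}\label{split}
\partial G_n+G_{n+1}\partial=\id,\qquad \|G_n\|\leq n+1 .
\end{equation}
In particular $H^n(\cA,\cA)=0$ for every $n\geq1$.
\end{theorem}

\pf An $n$-cochain $\phi$ has $n+1$ \emph{junctions}. Junction $0$ lies between the left side of $\phi$ and $a_1$, junction $k$ between $a_k$ and $a_{k+1}$, and junction $n$ between $a_n$ and the right side. We say that $f\in\cD$ passes through these junctions if, respectively,
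\begin{eqnarray*}
f\phi(a_1,\ldots)&=&\phi(fa_1,\ldots),\\
\phi(\ldots,a_kf,a_{k+1},\ldots)&=&\phi(\ldots,a_k,fa_{k+1},\ldots),\\
\phi(\ldots,a_nf)&=&\phi(\ldots,a_n)f .
\end{eqnarray*}
For $n=0$ the condition is $f\phi=\phi f$. Call $\phi$ \emph{balanced} if every $e_x$ passes through every junction. Steps 1 and 3 below are explicit forms of the classical averaging and matrix-unit contractions~\cite{jkr,ss}. Steps 2 and 4 show that their combination does not leave $\cA$.

\medskip\noindent\emph{Step 1: finite averaging.}
Fix a finite set $\Lambda$. Let $Q_k$ insert $u$ on both sides of junction $k$ and average over $u\in\Gamma_\Lambda$. Thus $Q_0\phi$, $Q_k\phi$ and $Q_n\phi$ are the averages of
\[
u\phi(ua_1,\ldots),\qquad \phi(\ldots,a_ku,ua_{k+1},\ldots),\qquad \phi(\ldots,a_nu)u,
\]
and for $n=0$ we average $u\phi u$. The $Q_k$ are commuting contractions. Directly from the definitions, $Q_id^k$ equals $d^kQ_i$ for $i<k$, equals $d^k$ for $i=k$, and equals $d^kQ_{i-1}$ for $i>k$. With $R_0=\id$ and $R_j=Q_0\cdots Q_{j-1}$ this gives
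\begin{equation}\label{Rd}
R_{j+1}d^k=d^kR_j\quad(k\leq j),\qquad R_{j+1}d^k=d^kR_{j+1}\quad(k>j).
\end{equation}

Let $\iota^j$ lower the degree by inserting the argument $1$ after $a_j$, or in first place if $j=0$. Then $\iota^jd^k$ equals $d^k\iota^{j-1}$ for $k<j$, equals $\id$ for $k=j,j+1$, and equals $d^{k-1}\iota^j$ for $k>j+1$. Hence $h_j=\iota^jR_{j+1}$ satisfies
\begin{equation}\label{hd}
h_jd^k=\left\{\begin{array}{ll}
d^kh_{j-1}, & k<j,\\
R_j, & k=j,\\
R_{j+1}, & k=j+1,\\
d^{k-1}h_j, & k>j+1.
\end{array}\right.
\end{equation}
On $n$-cochains define $h^\Lambda=\sum_{j=0}^{n-1}(-1)^jh_j$ and $\Pi^\Lambda=R_{n+1}$. Multiply Eq.~(\ref{hd}) by $(-1)^{j+k}$ and sum over $0\leq j\leq n$ and $0\leq k\leq n+1$. The two middle cases telescope to $\id-\Pi^\Lambda$, and the other two add up to $-\partial h^\Lambda$. Together with Eq.~(\ref{Rd}) this yields, for $n\geq1$,
\begin{equation}\label{hom}
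\partial h^\Lambda+h^\Lambda\partial=\id-\Pi^\Lambda,\qquad \Pi^\Lambda\partial=\partial\Pi^\Lambda .
\end{equation}

\medskip\noindent\emph{Step 2: passage to the limit.}
Let $\Lambda_m$ be finite sets increasing to $X$, and fix a free ultrafilter on $\mathbb{N}$. Define $h\phi$ and $\Pi\phi$ as the pointwise weak limits of $h^{\Lambda_m}\phi$ and $\Pi^{\Lambda_m}\phi$ along it. These are linear maps on $C^n(\cA,\cB)$ with $\|h\|\leq n$ and $\|\Pi\|\leq1$. Since $\partial$ preserves pointwise weak limits, Eq.~(\ref{hom}) holds for $h$ and $\Pi$. If $x\in\Lambda$, then $1-2e_x\in\Gamma_\Lambda$ passes through all junctions of $\Pi^\Lambda\phi$. Therefore $\Pi\phi$ is balanced.

We claim that $h$ maps $C^n(\cA)$ into $C^{n-1}(\cA)$. Fix $\phi\in C^n(\cA)$ and $a_1,\ldots,a_{n-1}\in\cA$. For each $\Lambda$, the operator $h_j\phi(a_1,\ldots,a_{n-1})$ is an average of the operators
\[
u_0\,\phi(u_0a_1u_1,\ldots,u_{j-1}a_ju_j,\,u_j,\,a_{j+1},\ldots,a_{n-1}),\qquad u_i\in\Gamma_\Lambda .
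\]
Treat the two occurrences of each $u_i$ as independent variables. This expression is then a bounded multilinear map $\cD^{2j+2}\to\cA$ which does not depend on $\Lambda$. By Lemma~\ref{unif} there are numbers $\epsilon_r\to0$ with $\nu_r(h^\Lambda\phi(a_1,\ldots,a_{n-1}))\leq\epsilon_r$ for all $\Lambda$. These inequalities survive weak limits, and the claim follows from Eq.~(\ref{local}).

\medskip\noindent\emph{Step 3: contraction to a point.}
Fix $o\in X$. Since $\cK\subseteq\cA$, for $n\geq1$ we can define a linear map $\gamma:C^n(\cA,\cB)\to C^{n-1}(\cA,\cB)$ of norm at most one by
\[
\langle\xi|\gamma\phi(a_1,\ldots,a_{n-1})|\zeta\rangle
=\langle o|\,\phi(|o\rangle\langle\xi|,a_1,\ldots,a_{n-1})\,|\zeta\rangle .
\]
Substitution gives $\gamma d^0=\id$ and $\gamma d^k=d^{k-1}\gamma$ for $k\geq1$. Hence
\begin{equation}\label{cone}
\partial\gamma+\gamma\partial=\id\qquad(n\geq1).
\end{equation}
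Junction $k$ of $\gamma\phi$ is junction $k+1$ of $\phi$, so $\gamma$ takes balanced cochains to balanced cochains.

\medskip\noindent\emph{Step 4: balanced cochains take values in $\cA$.}
Let $\psi\in C^n(\cA,\cB)$ be balanced. If $n=0$, then $\psi$ commutes with every $e_x$ and lies in $\cD$. Let $n\geq1$. For any $a$, the series $e_xa=\sum_ye_xae_y$ converges in norm. Apply this to $a_1,\ldots,a_{n-1}$ in turn, each time writing $e_y=e_y^2$ and passing one factor to the next argument. We obtain the iterated series
\begin{equation}\label{kernel}
\psi(a_1,\ldots,a_n)_{x_0x_n}=\sum_{x_1}\cdots\sum_{x_{n-1}}\kappa(x_0,\ldots,x_n)\prod_{k=1}^n(a_k)_{x_{k-1}x_k},
\end{equation}
where $\kappa(x_0,\ldots,x_n)=\psi(|x_0\rangle\langle x_1|,\ldots,|x_{n-1}\rangle\langle x_n|)_{x_0x_n}$.

If each $a_k$ has range at most $r$, then Eq.~(\ref{kernel}) shows that $\psi(a_1,\ldots,a_n)$ has range at most $nr$. Operators of finite range are norm dense in $C_u^*(X)$, so this settles that case.

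Eq.~(\ref{kernel}) also shows that every $f\in\cD$ passes through every junction of $\psi$. Let $\|a_k\|\leq1$ and $r>0$, and suppose that $\rho>(n+1)r$ on $S\times S'$. Put $S_0=S$ and $S_k=\{y:\rho(y,S)\leq kr\}$ for $k\geq1$. Then $S_n\cap S'=\emptyset$ and
\[
\|\chi_{S_{k-1}}a_k-\chi_{S_{k-1}}a_k\chi_{S_k}\|\leq q_r(a_k).
\]
Start from $\chi_S\psi(a_1,\ldots,a_n)\chi_{S'}$ and pass $\chi_{S_0}$ inside. For $k=1,\ldots,n$ in turn, replace $\chi_{S_{k-1}}a_k$ by $\chi_{S_{k-1}}a_k\chi_{S_k}$ and pass $\chi_{S_k}$ through junction $k$. The final expression contains $\chi_{S_n}\chi_{S'}=0$. Adding the errors gives
\begin{equation}\label{ql}
q_{(n+1)r}(\psi(a_1,\ldots,a_n))\leq\|\psi\|\sum_{k=1}^nq_r(a_k),
\end{equation}
which settles the case of $C_{ql}^*(X)$.

\medskip
Now put $G_n=h+\gamma\Pi$. It maps $C^n(\cA)$ into $C^{n-1}(\cA)$ by Steps 2--4, and its norm is at most $n+1$. By Eqs.~(\ref{hom}) and (\ref{cone}),
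\[
\partial G_n+G_{n+1}\partial=(\id-\Pi)+(\partial\gamma+\gamma\partial)\Pi=\id .
\]
This proves the theorem.
\done

Johnson~\cite{johnson} and Raeburn and Taylor~\cite{rt} showed that a Banach algebra with $H^2=H^3=0$ is stable under small changes of its product. Eq.~(\ref{split}) gives this conclusion with one threshold for all spaces.

\begin{corollary}\label{stab}
Let $\cA$ be as in Theorem~\ref{coh}. Let $\circ$ be an associative bilinear product on $\cA$ with $\|a\circ b-ab\|\leq\epsilon\|a\|\|b\|$, where $\epsilon\leq1/60$. Then there is a linear bijection $\Phi$ of $\cA$ with $\|\Phi-\id\|\leq4\epsilon$ and $\Phi(a\circ b)=\Phi(a)\Phi(b)$.
\end{corollary}

\pf Put $\mu(a,b)=a\circ b-ab$. For $\theta\in C^1(\cA)$ let
\[
N_\theta(a,b)=\mu(a,b)+\theta(\mu(a,b))-\theta(a)\theta(b).
\]
On the ball $\|\theta\|\leq4\epsilon$ we have $\|G_2N_\theta\|\leq3\epsilon+60\epsilon^2\leq4\epsilon$, and $\theta\mapsto G_2N_\theta$ has Lipschitz constant at most $27\epsilon<1$. Let $\theta$ be its fixed point. Then $\Phi=\id+\theta$ is invertible. The defect $\Delta(a,b)=\Phi(a\circ b)-\Phi(a)\Phi(b)$ equals $N_\theta-\partial\theta$, so Eq.~(\ref{split}) gives
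\[
\Delta=N_\theta-\partial G_2N_\theta=G_3\partial N_\theta=G_3\partial\Delta .
\]
Associativity of the two products implies
\[
\Phi(a)\Delta(b,c)-\Delta(a\circ b,c)+\Delta(a,b\circ c)-\Delta(a,b)\Phi(c)=0 .
\]
Subtracting this from $\partial\Delta(a,b,c)$ gives $\|\partial\Delta\|\leq2(\|\theta\|+\|\mu\|)\|\Delta\|\leq10\epsilon\|\Delta\|$. Hence $\|\Delta\|\leq40\epsilon\|\Delta\|$, and $\Delta=0$.
\done

\section{Conserved quantity}

We now turn to the form of $T$. In this section $\cA$ is an arbitrary algebra of observables, and no metric is given.

A \emph{flow} is a one-parameter group $\sigma_s$ of $*$-automorphisms of $\cA$ such that $s\mapsto\sigma_s(a)$ is norm continuous for each $a$. Since $\cK\subseteq\cA$, every flow has the form $\sigma_s(a)=e^{isT}ae^{-isT}$ for a self-adjoint, possibly unbounded, operator $T$~\cite{bbe}. This is the integrated form of Eq.~(\ref{dyn}), and we say that $T$ generates the flow. A flow $\sigma'$ is a \emph{cocycle perturbation} of $\sigma$ if $\sigma'_s(a)=v_s\sigma_s(a)v_s^\dag$ for a norm continuous path of unitaries $v_s\in\cA$ with $v_{s+t}=v_s\sigma_s(v_t)$.

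Call a function $g:X\to\mathbb{R}$ \emph{admissible} if, as a diagonal operator, it generates a flow on $\cA$. For $C_u^*(X)$ with $X$ a metric space of bounded geometry, this means that $|g(x)-g(y)|$ is bounded on $\{\rho(x,y)\leq r\}$ for each $r$~\cite[Proposition 2.1]{be}.

\begin{theorem}\label{flow}
A self-adjoint operator $T$ generates a flow on an algebra of observables $\cA$ if and only if
\begin{equation}\label{form}
T=W(g+V)W^\dag
\end{equation}
with $g$ admissible, $V\in\cA$ self-adjoint and $W\in\cA$ unitary. In that case the following hold.
\begin{itemize}
\item[(a)] $e^{isT}\in\cA$ for all $s$, and $\|e^{isT}-e^{isg}\|\to0$ as $s\to0$.
\item[(b)] One may take for $g(x)$ any median of the spectral distribution of $T$ in the state $|x\rangle$, and then choose $W$ arbitrarily close to $1$.
\item[(c)] Two flows are cocycle perturbations of each other if and only if their functions $g$ differ by a bounded function.
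\end{itemize}
\end{theorem}

\pf Suppose first that Eq.~(\ref{form}) holds. The Dyson series for $e^{is(g+V)}e^{-isg}$ consists of iterated integrals of the norm continuous $\cA$-valued function $e^{itg}Ve^{-itg}$. So this operator lies in $\cA$ and tends to $1$ in norm as $s\to0$. The same is true of
\[
e^{isT}e^{-isg}=W\,(e^{is(g+V)}e^{-isg})\,(e^{isg}W^\dag e^{-isg}).
\]
Since $e^{isg}\in\cD$, this proves (a). Together with the admissibility of $g$, (a) shows that $T$ generates a flow.

Conversely, let $T$ generate a flow $\sigma$, and write $U_s=e^{isT}$.

\medskip\noindent\emph{Step 1: $U_s$ is almost diagonal.}
Apply Lemma~\ref{unif} to the inclusion $\cD\to\cA$, with the seminorms $\sup_{|s|\leq1/r}\|\sigma_s(a)-a\|$. It gives
\[
\eta(\tau):=\sup_{|s|\leq\tau}\ \sup_{u\in\Gamma}\|\sigma_s(u)-u\|\to0\qquad(\tau\to0).
\]
We have $\|U_s-uU_su\|=\|\sigma_s(u)-u\|$, and the average of $uU_su$ over $\Gamma_\Lambda$ tends weakly to $E(U_s)$ as $\Lambda$ increases to $X$. With $\varphi_x(s)=\langle x|U_s|x\rangle$, it follows that for $|s|\leq\tau$ and all $x$,
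\begin{equation}\label{diag}
\|U_s-E(U_s)\|\leq\eta(\tau),\qquad |\varphi_x(s)|\geq1-\eta(\tau).
\end{equation}

\medskip\noindent\emph{Step 2: $U_s$ is an element of $\cA$.}
We use the paving theorem of Marcus, Spielman and Srivastava~\cite{mss} in the following form. For every $b\in\cB$ and $\epsilon>0$ there is a finite partition $X=S_1\cup\cdots\cup S_l$ with $\|\sum_i\chi_{S_i}b\chi_{S_i}-E(b)\|<\epsilon$. (The general case follows from the self-adjoint one by taking a common refinement for the real and imaginary parts.) For any finite partition,
\[
U_s\sum_i\chi_{S_i}U_s^\dag\chi_{S_i}=\sum_i\sigma_s(\chi_{S_i})\chi_{S_i}\in\cA .
\]
Hence $U_sE(U_s^\dag)\in\cA$. For small $s$, Eq.~(\ref{diag}) shows that $E(U_s^\dag)$ is invertible in $\cD$, so $U_s\in\cA$. The group law extends this to all $s$.

\medskip\noindent\emph{Step 3: the function $g$.}
Fix $x$. Let $Z,Z'$ be independent random variables with the spectral distribution of $T$ in the state $|x\rangle$, and let $g(x)$ be a median of it. The characteristic functions of $Z$ and $Z-Z'$ are $\varphi_x$ and $|\varphi_x|^2$. The standard symmetrization and truncation inequalities give
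\begin{eqnarray*}
\Pr(|Z-g(x)|\geq2/\tau)&\leq&2\Pr(|Z-Z'|\geq2/\tau)\\
&\leq&\frac{2}{\tau}\int_{-\tau}^{\tau}(1-|\varphi_x(t)|^2)\,dt\ \leq\ 8\eta(\tau).
\end{eqnarray*}
The first inequality holds because $Z'\leq g(x)$ and $Z'\geq g(x)$ each have probability at least $1/2$. The second uses $1-(\sin z)/z\geq1/2$ for $|z|\geq2$, and the third uses Eq.~(\ref{diag}). Splitting the expectation of $|e^{is(Z-g(x))}-1|$ at $|Z-g(x)|=2/\tau$, we obtain
\[
|\varphi_x(s)-e^{isg(x)}|\leq2|s|/\tau+16\eta(\tau).
\]
This bound is independent of $x$. For $0<|s|\leq1$ take $\tau=|s|^{1/2}$ and use Eq.~(\ref{diag}) again:
\begin{equation}\label{close}
\|U_s-e^{isg}\|\leq2|s|^{1/2}+17\eta(|s|^{1/2})\to0\qquad(s\to0).
\end{equation}
Conjugation by $e^{isg}\in\cD$ preserves $\cA$, and by Eq.~(\ref{close}) its orbits are norm continuous. So $g$ is admissible.

\medskip\noindent\emph{Step 4: the operators $W$ and $V$.}
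We smooth the cocycle $v_s=U_se^{-isg}\in\cA$, a device familiar from Kishimoto's work~\cite{kishimoto}. Since $v_{s+t}=U_sv_te^{-isg}$, Eq.~(\ref{close}) shows that $v_s$ is norm continuous. Put
\[
b=\frac1\tau\int_0^\tau v_t\,dt\in\cA,\qquad
b_s=U_sbe^{-isg}=\frac1\tau\int_s^{s+\tau}v_t\,dt .
\]
The path $b_s$ is continuously differentiable in norm. Take $\tau$ so small that $\|b-1\|<1/3$. Then $W=b(b^\dag b)^{-1/2}$ is a unitary in $\cA$, and $W\to1$ as $\tau\to0$. From $b_s^\dag b_s=e^{isg}b^\dag be^{-isg}$ we get $\|b_s^\dag b_s-1\|<7/9$ and
\[
w_s:=W^\dag U_sWe^{-isg}=W^\dag b_s(b_s^\dag b_s)^{-1/2}.
\]
By the binomial series, $w_s$ is a norm differentiable path of unitaries in $\cA$, with $w_0=1$. Its derivative at $0$ is therefore $iV$ with $V=V^\dag\in\cA$. Now $W^\dag U_sW\xi=w_se^{isg}\xi$ is differentiable at $s=0$ exactly when $\xi$ is in the domain of $g$, and the derivative is then $i(g+V)\xi$. Stone's theorem gives $W^\dag TW=g+V$. This proves Eq.~(\ref{form}) and (b).

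\medskip\noindent\emph{Step 5: proof of (c).}
Let $U'_s$ and $g'$ belong to a second flow $\sigma'$. The function $g-g'$ is bounded if and only if $\|e^{isg}-e^{isg'}\|\to0$ as $s\to0$. By (a), this is equivalent to $\|U'_s-U_s\|\to0$. If it holds, then $U'_sU_s^\dag\in\cA$ is a norm continuous cocycle carrying $\sigma$ to $\sigma'$. Conversely, given such a cocycle $v_s$, the strongly continuous unitary group $v_sU_s$ implements $\sigma'$. By irreducibility $U'_s=e^{i\lambda s}v_sU_s$ for some real $\lambda$, so $\|U'_s-U_s\|\to0$.
\done

The unitary $W$ cannot be omitted. On $C_u^*(\mathbb{Z})$ take $g(x)=x$ and $W=1-2|\xi\rangle\langle\xi|$, with $\xi$ a unit vector outside the domain of $g$. Then $WgW^\dag$ generates a flow. Its domain misses some $|x\rangle$, so it is not a bounded perturbation of any diagonal operator.

For bounded generators we obtain the sharp form of Eq.~(\ref{dyn}).

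\begin{corollary}\label{inner}
Every derivation $\delta$ of an algebra of observables $\cA$ satisfies Eq.~(\ref{dyn}) with some $T\in\cA$ such that $\|T\|=\|\delta\|/2$. No smaller norm is possible.
\end{corollary}

\pf By~\cite{kadison}, $\delta=i[T,\cdot\,]$ for some $T\in\cB$. Since $[T^\dag,a]=-[T,a^\dag]^\dag$, the real and imaginary parts of $T$ also define derivations of $\cA$, and hence generate flows. Their unitary groups lie in $\cA$ by Theorem~\ref{flow}(a), and differentiating in norm gives $T\in\cA$. By Kaplansky's density theorem, $[T,\cdot\,]$ has the same norm on $\cA$ as on $\cB$. Stampfli~\cite{stampfli} proved that the latter is $2\min_{\lambda\in\mathbb{C}}\|T-\lambda\|$. Replace $T$ by the minimizing $T-\lambda$.
\done

Some hypothesis on $\cA$ is needed here. On $\cK+\mathbb{C}1$ every $T\in\cB$ defines a derivation, and it is inner only when $T\in\cK+\mathbb{C}1$.

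Finally, suppose that $T$ generates a flow and commutes with a group of permutations acting transitively on $X$. Its spectral distribution is then the same in every state $|x\rangle$, so $g$ can be taken constant. By (a), the group $e^{isT}$ is norm continuous, so $T$ is bounded and belongs to $\cA$. Homogeneous dynamics on a discrete space-time therefore has an automatic cutoff.

For $\cA=C_u^*(\mathbb{Z}^4)$ and the group of translations, such a $T$ is a bounded function of the quasi-momentum. The map $k\mapsto e^{ik\cdot x}ae^{-ik\cdot x}$ is norm continuous for $a$ of finite range, and hence for $a=T$. It translates that function, which is therefore continuous on the Brillouin torus. So the linear expression $T=-\varepsilon^\mu P_\mu$, found in~\cite{zhang} in the continuum limit, cannot hold exactly on the lattice for $\varepsilon\neq0$, with $P_\mu$ the quasi-momentum.

\section{Conclusion}

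For the uniform Roe and quasi-local algebras of any countable space, the dynamical equation and all its higher analogues can be solved inside the algebra, with the bound $n+1$ in degree $n$. As a result, no associative change of the product of norm at most $1/60$ yields a new algebra. On any algebra containing the diagonal and the compact operators, the conserved quantity of a flow is a function on $X$ plus a bounded observable, up to a unitary arbitrarily close to the identity. The admissible functions modulo the bounded ones classify all flows up to cocycle perturbation.

In degree one, Corollary~\ref{inner} needs no notion of distance. We have not determined whether the higher cohomology groups also vanish for every algebra of observables.

\end{document}
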